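# The volume conjecture for double twist links by the maximum principle

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $L(p,r)$ be the double twist knot or link with $p$ and $r$ half twists, the signs recording handedness. It is the two-bridge link of fraction $p-1/r$, and it is hyperbolic exactly when $|p|,|r|\ge2$ and $pr\ne4$. Let $J_N$ be the $N$-dimensional colored Jones polynomial, normalized to be $1$ on the unknot and evaluated at $q=A^2=e^{\pi i/N}$. In [Mu] these are written $D_{p,-r}$ (up to mirror image) and $J_{N-1}$.

**Theorem.** *For every hyperbolic double twist knot or link $L$ there are $C\neq0$ and $\zeta\equiv \operatorname{Vol}(L)+i\operatorname{CS}(L)\pmod{\pi^2 i}$ such that*
$$J_N(L)\sim C\,N^{3/2}e^{N\zeta/2\pi}\qquad(N\to\infty).$$

Taking logarithms gives the complexified volume conjecture [K, MM, MMOTY] for these links, which is the main theorem of J. Murakami [Mu]. The sign of CS depends on an orientation convention. We use one convention for all $L$, fixed in §6, so it is the convention under which the conjecture holds for $5_2$.

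**Previous work.** Ohtsuki and Ohtsuki–Yokota treated the hyperbolic knots with five to seven crossings [O1, OY, O2]. Chen–Zhu treated the twist knots $\mathcal K_p$ with $p\ge6$ [CZ], and Zheng proved the volume conjecture for twisted Whitehead links [Z]. The recent papers [Sh, MWYY] concern long Dehn fillings, at a different root of unity.

The only proof I know for all double twist knots is [Mu]. It takes $N$ odd, computes $J_N$ from ADO invariants of perturbed graphs, and applies Poisson summation. It justifies the contour deformations by computer plots and a continuation argument, and it quotes [O1, OY, O2] for small knots.

**What is new.** We choose variables in which the potential is a quadratic polynomial plus one or two copies of a single function $\Omega$. Its real part is concave along every horizontal slice of its domain, so the only saddle contour needed for the final integral is a translate of a real interval or square. To estimate the integrand at complex points, we bound it on the boundary of the domain, where all dilogarithms drop out, and apply the maximum principle.

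The proof needs no ADO invariants, no analysis of individual Poisson modes, no computer, and no previously known case of the conjecture. It covers all $N$ and all two-component links. Its only numerical input is $(1+\sqrt2)\log2<1.83$.

Several ideas are borrowed. Writing $J_N$ as a sum of derivatives of a $6j$-symbol is from [Mu]. Locating a critical point by maximizing a concave function is the Casson–Rivin method, as used in [GF, BGP]. The Gaussian contour in §5 follows [KT]. The standard $q$-series identities and facts of hyperbolic geometry that we use are stated where they are needed.

**Conventions.** Put $\hbar=\pi/N$. We write $f\lesssim g$ if $|f|\le N^{O(1)}|g|$ uniformly. We write $f\doteq g$ if $f/g\sim C\,i^{mN}$ for some $C\ne0$ and $m\in\mathbb Z$. A change of framing multiplies $J_N$ by a factor $\doteq1$, so we use the blackboard framing.

The theorem is invariant under taking mirror images. Also $L(p,r)=L(r,p)$, and $L(2,r)$ is the mirror image of $L(2,1-r)$. So it suffices to treat the Whitehead link $L(3,3)$ and two families:

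- **(A)** $3\le p\le|r|$ and $(p,r)\ne(3,3)$;
- **(B)** $p=2$ and $r\le-2$.

## 2. The potential and its critical point

Let $\Lambda$ be the Lobachevsky function and let $\Sigma=\{|\operatorname{Re}z|<\pi/2\}$. Continue the even function
$$\Omega(z)=2\Lambda(\tfrac\pi4+\tfrac z2)+2\Lambda(\tfrac\pi4-\tfrac z2)$$
analytically to $\Sigma$. Then $\Omega'=-\log\tan(\frac\pi4+\frac z2)$ and $\Omega''=-\sec z$, and
$$\Omega(z)=\frac{\pi iz}2+2\sum_{k\ge0}\frac{(-1)^ke^{-(2k+1)iz}}{(2k+1)^2}\qquad(\operatorname{Im}z\le0).$$
Thus $\Omega$ is continuous on $\overline\Sigma$, and $\Omega_0:=\Omega(0)=1.8319\ldots$ is half the volume of the regular ideal octahedron. The function $\operatorname{Re}\Omega(x+iy)$ is strictly concave in $x$ and convex in $y$. Its difference from $\frac\pi2|y|$ vanishes for $x=\pm\pi/2$ and tends to $0$ uniformly as $|y|\to\infty$.

Define $F$ and $W$ on $\overline\Sigma^d$ as follows.

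- In case (A), $d=2$, $z=(\kappa+Y,\kappa-Y)$, and
$$F=\Omega(z_1)+\Omega(z_2),\qquad W=F-\tfrac ip(\kappa+\pi)^2+irY^2-2\pi iY.$$
- In case (B), $d=1$, $z=Y$, and
$$F=\Omega(Y)-\tfrac i2Y^2,\qquad W=F+irY^2-2\pi iY.$$

In both cases $W=\sum\Omega(z_j)+iQ(z)$ with $Q$ a real quadratic polynomial. So $\operatorname{Re}W(x+iy)$ is strictly concave in $x\in P:=[-\frac\pi2,\frac\pi2]^d$ and convex in $y$.

**Lemma 1.** *$W$ has a critical point $z_0=x_0+iy_0\in\Sigma^d$ with $\operatorname{Re}W(z_0)>(d-1)\Omega_0$. Moreover $z_0\to0$ as $p,|r|\to\infty$ in case (A), and as $|r|\to\infty$ in case (B).*

*Proof.* For $|a|\le\pi/2$ put $V(a,b)=\inf_y(\operatorname{Re}\Omega(a+iy)-by)$. This function is concave, upper semicontinuous, and even in each variable. It has its unique maximum $\Omega_0$ at the origin, and $V(\frac\pi2,\frac\pi2)=0$.

We have $V\le0$ outside the open square $|a|,|b|<\pi/2$. Inside it, the infimum is attained where $\sinh y=\cos a\tan b$. Hence $|\partial_bV|\le\cos a\,|\tan b|$. Since $V(a,0)=\Omega(a)$ and $|\Omega'(a)|\le|\tan a|$, we get
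$$V(a,b)\ge\Omega_0+\log\cos a+\cos a\,\log\cos b.$$

Put $\nu(x)=\inf_y\operatorname{Re}W(x+iy)=\sum_jV(x_j,\partial_jQ(x))$. This exceeds $(d-1)\Omega_0$ at the following test points.

- In case (B), take $Y=\pi/(r-\frac12)$. Then $\nu=\Omega(Y)>0$.
- In case (A) with $|r|\ge4$, take $(\kappa,Y)=(0,\pi/r)$. Then
$$\nu=2V(\tfrac\pi r,\tfrac\pi p)\ge2V(\tfrac\pi4,\tfrac\pi3)\ge2\Omega_0-(1+\sqrt2)\log2>\Omega_0.$$
- For $(p,r)=(3,-3)$, take $(\kappa,Y)=(-\frac\pi4+3\epsilon,-\frac\pi4-\epsilon)$ with $\epsilon>0$ small. By concavity,
$$\nu=V(\tfrac\pi2-2\epsilon,\tfrac\pi2-2\epsilon)+V(4\epsilon,4\epsilon)\ge\tfrac{4\epsilon}\pi\Omega_0+\Omega_0-O(\epsilon^2)>\Omega_0 .$$

Let $x_0$ maximize $\nu$ on $P$. Every summand of $\nu(x_0)$ is positive, so its arguments lie in the open square. Thus $x_0$ is interior, and near $x_0$ the infimum is attained at a smooth function $y(x)$. Both gradients of $\operatorname{Re}W$ therefore vanish at $x_0+iy(x_0)$.

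In the stated limits the test values tend to $d\Omega_0$. This forces $x_0$, $\nabla Q(x_0)$ and $y_0$ to tend to $0$. ∎

We next introduce the dual variables. Put $\mu=\frac i2\partial_YF$.

- In case (A), put $X=-\frac i2\partial_\kappa F$ and $\tau=(\cos z_1\cos z_2)^{-1/2}$.
- In case (B), put $\tau=\frac{1+i}{2\sqrt{\cos Y}}$, define $X$ by $\cos X=\tau\cos Y$ and $0<\operatorname{Re}X<\frac\pi2$, and put $\kappa=2X-\pi$.

From $e^{\mp\Omega'(z)/2}=(\cos\frac z2\pm\sin\frac z2)/\sqrt{\cos z}$ we obtain, on all of $\Sigma^d$,
$$(\cos X,\ \sin X,\ \cos\mu,\ i\sin\mu)=\tau\,(\cos Y,\ i\sin\kappa,\ \cos\kappa,\ \sin Y).\tag{1}$$
The critical point equations are
$$pX-\kappa=\pi=rY-\mu.\tag{2}$$
Since $|\operatorname{Im}\Omega'|<\pi/2$, we have $|\operatorname{Re}\mu|<\pi/2$ in both cases. In case (A), more precisely,
$$|\operatorname{Re}\kappa|+|\operatorname{Re}Y|<\tfrac\pi2,\qquad|\operatorname{Re}X|+|\operatorname{Re}\mu|<\tfrac\pi2.\tag{3}$$

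**Lemma 2.** *At $z_0$, both $p\operatorname{Re}X$ and $r\operatorname{Re}Y$ lie in $(0,\frac{3\pi}2)$, and $X,Y,\kappa$ have negative imaginary parts.*

*Proof.* The first claim follows from (2) and the bounds above. By (1) and (2),
$$\frac{i\tan pX}{\tan X}=\frac{i\tan rY}{\tan Y}=\frac{\cos Y}{\cos\kappa}.$$
This number has positive real part. In case (A) it equals $\frac{1+w}{1-w}$, where $w=\tan\frac{z_1}2\tan\frac{z_2}2$ has $|w|<1$. In case (B) its reciprocal is $\sec Y-i$.

For $Y=\xi-i\eta$, positivity says that $\sinh2r\eta\,\sin2\xi-\sin2r\xi\,\sinh2\eta>0$. Since $|\sin2r\xi|\le|r\sin2\xi|$, this expression has the sign of $r\xi\eta$. Hence $\eta>0$. The same argument applies to $X$, and $\operatorname{Im}\kappa=p\operatorname{Im}X$. ∎

**Lemma 3.** *Suppose that $a_Ne^{W/\hbar}$ is holomorphic near $P+i[\frac1N,1]y_0$ and that $a_N\lesssim1$ on this set. Suppose also that $a_N$ converges uniformly near $z_0$ to a function that is nonzero at $z_0$. Then*
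$$\int_{P+iy_0/N}a_Ne^{W/\hbar}\,dz\doteq N^{-d/2}e^{W(z_0)/\hbar}.$$

*Proof.* Move the contour to $P+iy_0$. There $\operatorname{Re}W$ has a unique, nondegenerate maximum at $z_0$, so Laplace's method applies.

For $x\in\partial P$ we have $\operatorname{Re}W(x)\le(d-1)\Omega_0<\operatorname{Re}W(z_0)$, and also $\operatorname{Re}W(x+iy_0)<\operatorname{Re}W(z_0)$. By convexity in $y$, the side walls contribute exponentially less. ∎

## 3. A formula for $J_N$

Put $q=e^{i\hbar}$, $\{x\}=2\sin\hbar x$ and $\{n\}!=\{1\}\cdots\{n\}$. Then $\{n\}!\,\{N-1-n\}!=N$. Define
$$c_m(X)=\prod_{j=1}^m2\cos\big(X+\hbar(j-\tfrac{m+1}2)\big),\qquad X_k=\hbar(k+\tfrac12)-\tfrac\pi2,$$
$$\mathcal L_p(g)=\sum_{k=0}^{N-1}\frac d{dX}\Big[e^{ipX^2/\hbar}\sin2X\;g(X)\Big]_{X=X_k}.$$
The function $c_m$ is even, and $c_{2n}(X_k)=\{k-n+1\}\cdots\{k+n\}$.

**Lemma 4.** *With $\omega=-iq^{1/4}e^{\pi iN/4}$,*
$$J_N(L(p,r))=\frac{\omega^{p+r}}4\sum_{n=0}^{N-1}\frac{\mathcal L_p(c_{2n})\,\mathcal L_r(c_{2n})}{\{n\}!^4}.\tag{4}$$

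*Proof.* First let $\hbar$ be generic. Fusing the two strands of each twist region [KL] gives
$$J_N=\{N\}^{-2}\sum_{k,l=0}^{N-1}\{2k+1\}\{2l+1\}\lambda_k^p\lambda_l^rR_{kl},\qquad\lambda_k=(-1)^{N-1-k}q^{k(k+1)-(N^2-1)/2}.\tag{5}$$
Here $R_{kl}$ is the tetrahedral coefficient, multiplied by the value of the unknot and divided by the two theta coefficients. It is the $q$-Racah polynomial
$$R_{kl}=\sum_{n=0}^{N-1}\frac{c_{2n}(X_k)\,c_{2n}(X_l)}{\prod_{j=1}^n\{j\}^2\{j-N\}\{j+N\}}.$$
Indeed, the tetrahedron formula in [KL] is a balanced ${}_4\phi_3$ in base $q^2$ with exponents $(-k,-k,-l,-l;\,1,N-k-l,-N-k-l)$. Sears' transformation [GR, (III.15)] changes these to $(-k,k+1,-l,l+1;\,1,1-N,1+N)$ and cancels the prefactor.

Put $\epsilon=(N\hbar-\pi)/2$. The points $X_k-\epsilon$ are symmetric about $0$, and $\{2k+1\}/\{N\}=\sin2X_k/\sin2\epsilon$. The ratio $\lambda_k/e^{iX_k^2/\hbar}$ is independent of $k$ and tends to $\omega$ as $\epsilon\to0$. Since $e^{ipX^2/\hbar}\sin2X\,c_{2n}(X)$ is odd, Taylor's formula gives
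$$\sum_k\frac{\{2k+1\}}{\{N\}}\lambda_k^p\,c_{2n}(X_k)\longrightarrow\tfrac12\omega^p\mathcal L_p(c_{2n}).$$
Apply this to the sums over $k$ and $l$. ∎

From now on $\hbar=\pi/N$. The function $c_{2N}(X)=(-1)^N4\cos^2N(X+\frac\pi2)$ has double zeros at the $X_k$. Hence, for a contour enclosing just $X_0,\dots,X_{N-1}$,
$$\mathcal L_p(g)=(-1)^N\frac{2N^2}{\pi i}\oint w_p\,g\,dX,\qquad w_p=\frac{e^{ipX^2/\hbar}\sin2X}{c_{2N}(X)}=\frac{e^{(ipX^2-2\pi iX)/\hbar}\sin2X}{(1+(-1)^Ne^{-2iNX})^2}.\tag{6}$$
The function $w_p$ is odd. So for even $g$, opposite halves of a centrally symmetric contour contribute equally.

**Discarding half the sum.** Put $E(x,\phi)=\int_{-\phi}^\phi\log|2\cos(x+t)|\,dt$. Comparing sums with integrals gives, for $\operatorname{Im}X=O(1/N)$,
$$c_m(X)\lesssim e^{E(\operatorname{Re}X,\,m\hbar/2)/\hbar},\qquad\log\{n\}!=-\Lambda(n\hbar)/\hbar+O(\log N).\tag{7}$$
The derivative $\partial_xE$ has the sign of $-\sin2x\sin2\phi$. So for $\pi/2\le\phi\le\pi$ we have $E(x,\phi)\le E(\frac\pi2,\phi)=-2\Lambda(\phi)$. By (6), the terms of (4) with $n\ge N/2$ are $\lesssim1$, and we discard them.

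**The kernel in case (A).** By the $q$-binomial theorem, for $n<N/2$ and $|j|<N/2$, the coefficient of $e^{-2ijX}$ in $c_{2n}(X)$ is
$$\frac{\{2n\}!}{\{n+j\}!\,\{n-j\}!}=\frac{c_{N-1-2n}(j\hbar)}{\{N-1-2n\}!},$$
both sides being $0$ if $|j|>n$. Therefore
$$\sum_{n<N/2}\frac{c_{2n}(X)c_{2n}(Y)}{\{n\}!^4}=\sum_{|j|<N/2}e^{-2ijX}\,T(j\hbar,Y),\qquad T(\kappa,Y):=\sum_{n<N/2}\frac{c_{N-1-2n}(\kappa)\,c_{2n}(Y)}{\{N-1-2n\}!\,\{n\}!^4}.\tag{8}$$

For real $\kappa,Y$, (7) shows that the $n$-th term of $T$ is $\lesssim e^{G/\hbar}$, where $\phi=n\hbar$ and
$$G=E(\kappa,\tfrac\pi2-\phi)+E(Y,\phi)+\Omega(2\phi-\tfrac\pi2).$$
Here we used $4\Lambda(\phi)-\Lambda(2\phi)=\Omega(2\phi-\frac\pi2)$. The two $E$ terms decrease in $|\kappa|,|Y|\in[0,\frac\pi2]$. When $|\kappa|+|Y|=\frac\pi2$, their sum is an integral over a full period and so vanishes. Consequently
$$T\lesssim e^{\Omega_0/\hbar}\quad\text{if }\ |\operatorname{Re}\kappa|+|\operatorname{Re}Y|\ge\tfrac\pi2-\hbar,\tag{9}$$
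provided the real parts lie in $[-\frac\pi2,\frac\pi2]$ and the imaginary parts are $O(1/N)$.

**The kernel in case (B).** Put $m=N-1-n$, so that $c_{2N}=c_{2n}c_{2m+2}$. Cancel $c_{2n}$ in (6) and perturb $\hbar$. The poles $\pm X_k$, $k\le m$, become simple, with
$$c'_{2m+2}(X_k)=2(-1)^{m-k}\{m-k\}!\,\{m+k+1\}!.$$
The residues are summed by the standard identity for one full twist [Mas, §§2–3]:
$$\sum_{k=0}^m\frac{(-1)^{m-k}q^{2k(k+1)}\{2k+1\}}{\{m-k\}!\,\{m+k+1\}!}=\frac{i^mq^{m(m+3)/2}}{\{m\}!}.$$
Returning to $\hbar=\pi/N$, we get $\mathcal L_2(c_{2n})=2Ni^{N+n}q^{(n^2-n-1)/2}\{n\}!$. Hence
$$J_N=\tfrac12Ni^Nq^{-1/2}\omega^{2+r}\mathcal L_r(Z)+O(N^{O(1)}),\qquad Z(Y):=\sum_{n<N/2}\frac{i^nq^{n(n-1)/2}c_{2n}(Y)}{\{n\}!^3}.\tag{10}$$

## 4. The kernels at complex points

This section is the main step.

**Proposition 5.** *In case (A) put $A_N=N^2\,T\,e^{-F/\hbar}$. In case (B) put $A_N=Nq^{-(N-1)^2/8}\,\widetilde Z\,e^{-F/\hbar}$, where $\widetilde Z$ is a function constructed below. It is holomorphic on $\overline\Sigma$ and satisfies $Z-\widetilde Z\lesssim1$ there for $\operatorname{Im}Y=O(1/N)$.*

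*Then $A_N\lesssim1$ on $\overline\Sigma^d$, and $A_N$ converges locally uniformly on $\Sigma^d$ to a function without zeros.*

### Step 1. Interpolating the factorial

The double sine function (see [R]) is given for $0<\operatorname{Re}z<N+1$ by
$$S(z)=\sqrt N\exp\int_0^\infty\Big(\frac{\sinh(N+1-2z)t}{2\sinh t\,\sinh Nt}-\frac{N+1-2z}{2Nt}\Big)\frac{dt}t .$$
It is meromorphic, with poles at the integers $\le0$ and zeros at the integers $\ge N+1$. It satisfies $S(n+1)=\{n\}!$ and
$$S(z+1)=\{z\}S(z),\qquad S(z+N)=2\sin(\pi z)S(z),\qquad S(z)S(N+1-z)=N.$$

Let $|\operatorname{Re}z|\le2N$ and write $\hbar z=x+iv$. If $z+\frac12$ has distance at least $\frac18$ from the zeros and poles, then uniformly in $v$,
$$\log|S(z+\tfrac12)|=(\operatorname{Re}z-\tfrac N2)|v|-\tfrac1{2\hbar}\operatorname{Im}\operatorname{Li}_2(e^{2ix-2|v|})+O(\log N).\tag{11}$$
Near the zeros this remains true as an upper bound.

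To prove (11), note that its main term is $\int_{N/2}^{\operatorname{Re}z}\log|\{t+i\operatorname{Im}z\}|\,dt$, and that $|S(z+\frac12)|=\sqrt N$ on $\operatorname{Re}z=N/2$. For $|\operatorname{Re}z-N/2|\le1$,
$$(\log S)'(z+\tfrac12)-\log\{z\}=\int_0^\infty\frac{\cosh(N-2z)t}{\sinh Nt}\Big(\frac1t-\frac1{\sinh t}\Big)dt=O(1).$$
This gives (11) in that strip. The first functional equation extends it, by the same comparison of a sum with an integral as in (7).

The dilogarithm term in (11) is odd and $\pi$-periodic in $x$. It changes by $O(\log N)$ when $z$ changes by $O(1)$. So **it can be omitted whenever $\operatorname{Re}z\in\frac N2\mathbb Z+O(1)$**, and also as $|v|\to\infty$.

Below we write $n=\sigma+iv/\hbar$ and $m_b=\max(|v|,|b|)$, so that $|v+b|+|v-b|=2m_b$. Let $\ell_0$ and $\ell_1$ be the lines $\sigma=-\frac14$ and $\sigma=\frac N2-\frac14$. They enclose the integers $0\le n<N/2$. With $u=\frac N2+Y/\hbar$ and $j=\kappa/\hbar$, we have at these integers
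$$c_{2n}(Y)=\frac{S(n+\frac12+u)\,S(n+\frac12+N-u)}N,\qquad\frac{c_{N-1-2n}(\kappa)}{\{N-1-2n\}!}=\frac{S(2n+1)}{S(n+1+j)\,S(n+1-j)}.$$

### Step 2. The bound in case (A)

Put $a=|\operatorname{Im}\kappa|$ and $b=|\operatorname{Im}Y|$. The trigonometric polynomial $T$ has total degree less than $N$, and $\operatorname{Re}F=\pi\max(a,b)+O(1)$. So each $A_N$ is bounded.

By the Phragmén–Lindelöf principle in $z_1$ and then in $z_2$, it suffices to bound $A_N$ where $\operatorname{Re}z_1,\operatorname{Re}z_2\in\{\pm\frac\pi2\}$. There $\operatorname{Re}F=\pi\max(a,b)$, so we must show that $T\lesssim e^{N\max(a,b)}$.

Since $T$ is even in $\kappa$ and in $Y$, we may assume $\operatorname{Re}j=\operatorname{Re}u=\delta\in\{0,\frac N2\}$. One use of the second functional equation writes the $n$-th term of $T$ as
$$(-1)^n\,\frac\beta N\,\frac{S(2n+1)}{S(n+1)^4}\prod_\pm\frac{S(n+\frac12+\delta\pm ib/\hbar)}{S(n+1+\delta\pm ia/\hbar)}.$$
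Here $\beta=2\cos\pi u\lesssim e^{Nb}$ if $\delta=0$, and $\beta=2\sin\pi j\lesssim e^{Na}$ if $\delta=\frac N2$.

Replace $(-1)^n$ by $\pi/\sin\pi n$. By (11), the resulting function decays like $e^{-2|v|}$ between $\ell_0$ and $\ell_1$. So the residue theorem expresses $T$ by its integrals over these two lines. On them, (11) bounds the integrand by
$$N^{O(1)}\,|\beta|\,e^{-|v|}\,e^{\varepsilon N(m_b-m_a)},\qquad\varepsilon=\tfrac2N(\sigma+\tfrac14+\delta)-1.$$
If $\delta=0$ then $\varepsilon\in\{-1,0\}$, and $b+\max(0,m_a-m_b)\le\max(a,b)$. If $\delta=\frac N2$ then $\varepsilon\in\{0,1\}$, and the same inequality holds with $a$ and $b$ exchanged. Hence $A_N\lesssim1$.

### Step 3. The bound in case (B)

Interpolate the terms of $Z$ by
$$f(n)=e^{\pi in/2}q^{n(n-1)/2}\,\frac{S(n+\frac12+u)\,S(n+\frac12+N-u)}{N\,S(n+1)^3}.$$
Let $\mathcal C$ run from $-\frac14$ through the upper half-plane to $\ell_1$, and then up $\ell_1$. Define the even function
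$$\widetilde Z(Y)=\int_{\mathcal C}\frac{f(n)\,dn}{1-e^{2\pi in}}.$$
By (11), for fixed $N$ and $Y$ and large $|v|$, the integrand has size
$$e^{(N-1-2\sigma)v}\quad(v\ge0),\qquad e^{-2|v|}\quad(v\le0).\tag{12}$$
So the integral converges. By (11) again, $\widetilde Z$ grows at most exponentially in $|\operatorname{Im}Y|$.

By the residue theorem, $Z-\widetilde Z$ is an integral over $\ell_1$ and the lower half of $\ell_0$. If $\operatorname{Im}Y=O(1/N)$, the dilogarithms of the two numerator factors cancel on these lines, by oddness. Then (12) bounds the integrand for all $v$, up to a factor $N^{O(1)}$. Hence $Z-\widetilde Z\lesssim1$.

By Phragmén–Lindelöf and evenness, it remains to consider $Y=-\frac\pi2+ib$ with $b$ real. There $u=ib/\hbar$ and $|e^{F/\hbar}|=\max(1,e^{-Nb})$. Let $f_0$ be $f$ with $N-u$ replaced by $-u$. Then $f=2\cos\pi(n-u)\,f_0$, and so
$$\frac f{1-e^{2\pi in}}=f_0\,e^{\pi i(u-n)}+f_0\,\frac{i\cos\pi u}{\sin\pi n}.\tag{13}$$
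On $\ell_0$ and $\ell_1$, and between them for large $|v|$, (11) gives
$$\log|f_0|=(2\sigma-N)m_b-3(\sigma+\tfrac12-\tfrac N2)|v|-(\sigma-\tfrac12+\tfrac N2)v+O(\log N).$$

The first term of (13) has no poles between the lines. Move its contour to the lower half of $\ell_0$ followed by $\ell_1$. There $f_0\lesssim e^{-Nv-|v|/2}$, so its integral is $\lesssim e^{-Nb}$.

Move the contour of the second term to the upper half of $\ell_0$. There $f_0\lesssim e^{N(v-|b|)-v/2}$, so its integral is $\lesssim1$. Hence $A_N\lesssim1$.

### Step 4. Expansion at real points

We show that $A_N$ has a uniform asymptotic expansion $\alpha_0+\alpha_1N^{-1}+\cdots$ for real $z$ near $0$. In both cases this is Laplace's method for a sum of positive terms, each term being expanded by the Euler–Maclaurin formula.

*Case (A).* At $z=0$ we have $G=2\Omega(2\phi-\frac\pi2)$. So for small $z$, $G$ has a unique, nondegenerate maximum, near $\phi=\pi/4$. Put $s=\sin^2\phi$. Near the maximum, the $n$-th term of $T$ has an expansion whose leading term is a positive constant times
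$$N^{-5/2}\frac{\sqrt{\sin2\phi}}{s\sqrt{s-\sin^2\kappa}}\,e^{G/\hbar},\qquad\text{and}\qquad\partial_\phi G=\log\frac{(1-s)(\cos^2Y-s)}{s\,(s-\sin^2\kappa)}.$$
The maximum is at $\tan\phi=\cos Y/\cos\kappa$. There
$$\partial_\kappa G=\log\frac{\cos Y-\sin\kappa}{\cos Y+\sin\kappa},\qquad\partial_YG=\log\frac{\cos\kappa-\sin Y}{\cos\kappa+\sin Y},\qquad-\partial_\phi^2G=\frac{\sin2\phi\,\cos^2Y}{s^2(s-\sin^2\kappa)}.$$
The first two expressions are $\partial_\kappa F$ and $\partial_YF$. The maximum value agrees with $F$ at $z=0$, so it equals $F$. We obtain the expansion, with $\alpha_0=C/\cos Y$ and $C>0$.

*Case (B).* Jackson's transformation [GR, (III.4)] reads
$${}_2\phi_1(a,b;c;z)=\frac{(az)_\infty}{(z)_\infty}\,{}_2\phi_2(a,c/b;c,az;bz).$$
Take base $q^2$, $a=b=q^{-2l}$, $c=q^2$ and $z=q^{2l+2}$. Both series terminate, and the identity becomes
$$Z(X_l)=q^{(N-1)^2/8}\,e^{-iX_l^2/2\hbar}\sum_{k=0}^l\frac{\{l\}!}{\{k\}!^2\,\{l-k\}!^2}.$$
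With $\theta=\frac\pi2+X_l$ and $t=k\hbar$, the exponent of the summand is $2\Lambda(t)+2\Lambda(\theta-t)-\Lambda(\theta)$. It has a unique, nondegenerate maximum at $t=\theta/2$, with value $\Omega(X_l)$. This gives the expansion at the points $Y=X_l$ near $0$, with smooth coefficients and $\alpha_0=C/\sqrt{\cos Y}$, $C>0$.

These points have spacing $\hbar$. By Step 3 and Cauchy's estimate, the derivatives of $A_N$ of each order are $O(N^{C'})$, with one exponent $C'$. So Lagrange interpolation of sufficiently high fixed degree extends the expansion to a real interval.

### Step 5. From real to complex points

Let $I$ be a real box on which the expansion holds. Apply the two-constants theorem in each variable. For every compact $K\subset\Sigma^d$, it gives $\vartheta>0$ and a compact $K'\subset\Sigma^d$ such that all holomorphic $g$ satisfy
$$\sup_K|g|\le(\sup_I|g|)^\vartheta(\sup_{K'}|g|)^{1-\vartheta}.\tag{14}$$

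Choose constants $b_1,\dots,b_k$ with $\sum_j b_j=1$ and $\sum_j b_jj^{-m}=0$ for $1\le m<k$. Then $B_N=\sum_jb_jA_{jN}$ equals $\alpha_0+O(N^{-k})$ on $I$. For $k$ large, (14) gives $B_{N+1}-B_N=O(N^{-2})$ on $K$. Hence $\alpha_0$ extends holomorphically to $\Sigma^d$.

Repeating this argument with $N(A_N-\alpha_0)$, and so on, extends every $\alpha_m$. Now apply (14) to $A_N-\sum_{m<k}\alpha_mN^{-m}$ with $k$ large. It shows that $A_N\to\alpha_0$ on $K$. By the formulas in Step 4, $\alpha_0$ has no zeros. This proves Proposition 5. ∎

## 5. The asymptotics of $J_N$

**Proposition 6.** *We have $J_N\doteq N^{3/2}e^{N\zeta/2\pi}$, where*
$$\zeta=2W(z_0)+\tfrac{\pi^2i}2(p+r)+\begin{cases}0&\text{in case (A)},\\ \pi^2i/4&\text{in case (B)}.\end{cases}$$
*The same holds with $\zeta=2\Omega_0+\pi^2i/4$ for the Whitehead link formed by $L(2,0)$ and a circle around its second twist region.*

*Proof.* To evaluate $\mathcal L_r$, use (6) on the rectangle with corners $\pm\frac\pi2\pm i\operatorname{Im}Y(z_0)/N$. On it $w_r\lesssim1$, and the top and bottom sides contribute equally.

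*Case (B).* In (10), replace $Z$ by $\widetilde Z$ and omit the vertical sides. By Proposition 5 the error is $\lesssim1$. By Lemma 2 the bottom side is $P+iy_0/N$. Now apply Lemma 3 with
$$a_N=A_N\sin2Y\,\big(1+(-1)^Ne^{-2iNY}\big)^{-2}.$$
The total power of $N$ is $1+2-1-\frac12=\frac32$. The factors $\omega^{2+r}$ and $q^{(N-1)^2/8}$ give the stated phase.

*Case (A).* To evaluate $\mathcal L_p$, open the contour in (6) into the two lines $\pm\frac\pi2+e^{\pi i/4}\mathbb R$. Then $\mathcal L_p$ sends (8) to
$$(-1)^N\frac{4N^2}{\pi i}\sum_{|j|<N/2}\gamma(j\hbar)\,T(j\hbar,Y),\qquad\gamma(\kappa):=\int_{\frac\pi2+e^{\pi i/4}\mathbb R}w_p(X)\,e^{-2i\kappa X/\hbar}\,dX.$$
The function $\gamma$ is entire. Let $|\operatorname{Re}\kappa|\le\frac\pi2$, with $\operatorname{Im}\kappa$ bounded. Put $X_*=(\kappa+\pi)/p$ and $\gamma_*=e^{-ipX_*^2/\hbar}$. Since $p\ge3$, we have $0<\operatorname{Re}X_*\le\frac\pi2$. We need two estimates.

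(i) Suppose $\operatorname{Im}\kappa\le\operatorname{Im}\kappa(z_0)/N$. The integrand of $\gamma$ is
$$\gamma_*\,e^{ip(X-X_*)^2/\hbar}\sin2X\,\big(1+(-1)^Ne^{-2iNX}\big)^{-2}.$$
Take the contour from the southwest to $X_*$, then straight to $\frac\pi2$, then to the northeast. The Gaussian has modulus at most $1$ on it and decays along both rays. So $\gamma\lesssim\gamma_*$. Near $\kappa(z_0)$, Laplace's method gives $\gamma/\gamma_*\sim CN^{-1/2}\sin2X_*$ with $C\ne0$.

(ii) Suppose $\operatorname{Im}\kappa\le O(1/N)$. For $\gamma(-\kappa)$ take the contour $-i\infty\to0\to\frac\pi2\to\frac\pi2+i\infty$, passing at distance $1/N$ below the poles. On it the integrand is $\lesssim e^{-N\operatorname{Im}\kappa-(N-2)|\operatorname{Im}X|}$. Hence
$$\gamma(-\kappa)\,e^{-2iN\kappa}\lesssim e^{N\operatorname{Im}\kappa}.$$
Since $|\gamma_*|=e^{2\operatorname{Re}X_*\operatorname{Im}\kappa/\hbar}$, this is $\lesssim\gamma_*$, and it is exponentially smaller than $\gamma_*$ near $\kappa(z_0)$. The estimate also shows that $\gamma\lesssim1$ when $\operatorname{Im}\kappa=O(1/N)$.

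Now write the sum over $j$ as $\hbar^{-1}\oint\gamma\,T\,(1-e^{-2iN\kappa})^{-1}d\kappa$. Use the rectangle with corners $\pm(\frac\pi2-\frac\hbar4)\pm i\operatorname{Im}\kappa(z_0)/N$, and map its top side to its bottom side by $\kappa\mapsto-\kappa$.

By (9), we may omit the vertical sides of both rectangles and replace the remaining domain by $P+iy_0/N$. The error is $\lesssim e^{\Omega_0/\hbar}$, which is negligible by Lemma 1. What remains of $J_N$ is a nonzero constant times
$$\omega^{p+r}N^5\int_{P+iy_0/N}\frac{\gamma(\kappa)+\gamma(-\kappa)e^{-2iN\kappa}}{1-e^{-2iN\kappa}}\;w_r(Y)\,T(\kappa,Y)\,dz.$$
By (i), (ii) and Proposition 5, the integrand is $N^{-5/2}a_Ne^{W/\hbar}$ with $a_N$ as in Lemma 3. The total power of $N$ is $5-\frac52-1=\frac32$.

*The Whitehead link.* The encircling formula [KL] replaces $\{2l+1\}\lambda_l^r$ in (5) by $(-1)^{N-1}\{N(2l+1)\}$. As $\hbar\to\pi/N$, we have $\{N(2l+1)\}/\{N\}\to2l+1$. Since $Z$ is even,
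$$J_N\doteq N\sum_l(2l+1)Z(X_l)=N^2\sum_lZ(X_l).$$
Proposition 5 and Laplace's method at $Y=0$ finish the proof. ∎

## 6. The exponent is the complex volume

Let $M$ be the complement of $L(p,r)$ together with circles around its twist regions: both regions in case (A), and only the second in case (B). Up to twisting homeomorphisms, $M$ depends only on the parities of $p$ and $r$. For even parameters it is the complement of the Borromean rings in case (A), and of the Whitehead link in case (B).

### Representations

For $z\in\Sigma^d$ with $\sin2X\sin2Y\ne0$, we construct $\rho_z:\pi_1M\to \mathrm{PSL}_2(\mathbb C)$.

The twist regions are separated by a four-punctured sphere with meridians $g_1,\dots,g_4$, where $g_1g_2g_3g_4=1$. The inner region twists punctures $2,3$, and the outer one twists $3,4$. Number the punctures so that a positive inner half twist acts by $(g_2,g_3)\mapsto(g_3,g_3^{-1}g_2g_3)$.

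Let $[\cdot,\cdot]$ be the determinant on $\mathbb C^2$. Put
$$D(\theta)=\operatorname{diag}(e^{i\theta},e^{-i\theta}),\qquad\psi(\theta)=\sqrt{i\cot X}\,(e^{i\theta},e^{-i\theta}),$$
so that $[\psi(\theta),\psi(\theta')]=2\cot X\sin(\theta'-\theta)$. Send $g_k$ to the parabolic $w\mapsto w+[w,\psi_k]\psi_k$, where
$$(\psi_1,\psi_2,\psi_3,\psi_4)=\big(i\psi(\kappa),\ \psi(0),\ \psi(X),\ i\psi(\kappa+X)\big).$$
Multiplying matrices gives $g_2g_3=-D(-2X)$. So a half twist acts on $(g_2,g_3)$ as conjugation by $D(X)$. Also $D(\kappa)$ conjugates $(g_2,g_3)$ to $(g_1^{-1},g_4^{-1})$. We thus obtain a representation of the inner piece of $M$. The inner circle has meridian $D(pX-\kappa)$ and longitude $D(-2X)$. In case (B) this meridian is trivial, as required.

Inversion in the sphere reverses handedness. So the outer piece is described in the same way, with $(g_2,g_3,g_4,g_1)$ and $-r$ in place of $(g_1,g_2,g_3,g_4)$ and $p$. For it, use the vectors $\psi'_k$ built from $(Y,-\mu)$ in place of $(X,\kappa)$. By (1), the triples $(\psi_2,\psi_3,\psi_4)$ and $(\psi'_1,\psi'_2,\psi'_3)$ have the same pairwise determinants, namely
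$$2\cos X,\qquad2\cos Y,\qquad2\cos X\cos Y+2i\cos X\cos\kappa.$$
So they differ by an element of $\mathrm{SL}_2(\mathbb C)$, and the two representations glue to give $\rho_z$. Its logarithmic holonomies on the circles are
$$(u_1,v_1)=\big(2i(pX-\kappa),\,-4iX\big),\qquad(u_2,v_2)=\big(2i(rY-\mu),\,-4iY\big).\tag{15}$$
By (2), $u_1=u_2=2\pi i$ at $z_0$. Thus $\rho_{z_0}$ is a boundary-parabolic representation of the group of $L(p,r)$.

**Lemma 7.** *$\rho_{z_0}$ is the holonomy of the complete hyperbolic structure.*

*Proof.* We use the Sakuma–Weeks triangulation [SW; GF, Appendix]. Consider the Farey edges separating the slopes $p$ and $1/r$ of the two tangles. Each of them, except the first and last, gives two ideal tetrahedra. These are spanned by the two squares in the four-punctured sphere whose sides have the slopes at the ends of that edge.

Under $\rho_{z_0}$, the squares for the edge $(\infty,p-k)$ have vertices $1,e^{2iX},e^{2i(k+1)X},e^{2ikX}$, up to scaling. Their cross-ratio at the diagonals is $t_k(X)^2$, where $t_k(X)=\sin kX/\sin X$. Taking this number as the shape, rather than its inverse, fixes our orientation convention. The choice does not depend on $k$, $p$ or $r$. By the symmetry between the two twist regions, the complete list of shapes is:

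- for $r>0$: $t_k(X)^2$ with $2\le k\le p-1$, and $t_l(Y)^2$ with $2\le l\le r-1$;
- for $r<0$: $t_k(X)^2$ with $2\le k\le p$, and $t_l(Y)^{-2}$ with $2\le l\le|r|$, where $k=p$ and $l=|r|$ describe the same pair.

These shapes come from a boundary-parabolic representation, so they satisfy the multiplicative edge equations and the completeness equations. It suffices to show that they lie in the upper half-plane. The angle sums at the edges are then positive multiples of $2\pi$ with average $2\pi$, so they all equal $2\pi$, and Thurston's gluing criterion applies.

Write $X=\xi-i\eta$, with $\xi,\eta>0$ by Lemma 2. The argument of $\sin kX$ increases with real $k>0$, because its derivative has the sign of $\xi\sinh2k\eta-\eta\sin2k\xi>0$. It stays in the same quadrant as $k\xi-\frac\pi2$. By Lemma 2, $\arg t_k(X)$ therefore increases within $(0,\frac{3\pi}2)$ for $1<k\le p$. The same holds for $Y$ if $r>0$, and for $-\overline Y$ if $r<0$. So we need only show that the last $t_k$ in each list has positive real part.

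By (1) and (2), $t_p(X)=i/\tau$ and $t_r(Y)=i\tau$, where $\tau=\cos X/\cos Y$.

Suppose $r<0$. Then $\cos X$ lies in the first quadrant and $\cos Y$ in the fourth, so $\operatorname{Im}\tau>0$. Hence $t_p(X)=i/\tau$ and $t_{|r|}(Y)=-i\tau$ have positive real parts.

Suppose $r>0$, so that we are in case (A). Then
$$t_{p-1}(X)=\cos\kappa+i\cos Y,\qquad t_{r-1}(Y)=\cos\mu+i\cos X.$$
By (3), both have positive real part provided $\sinh|\operatorname{Im}X|$ and $\sinh|\operatorname{Im}Y|$ are at most $1$. The equations are symmetric and $p,r\ge3$, so we may assume $\eta\ge|\operatorname{Im}Y|$. Then
$$\cosh\eta\ge|\cos Y|=|\cot X\,\sin pX|\ge3\tanh\eta\,\sinh\eta,$$
which gives $\sinh^2\eta\le\frac12$. ∎

### The critical value

Write $\operatorname{Vol}_{\mathbb C}=\operatorname{Vol}+i\operatorname{CS}\in\mathbb C/\pi^2i\mathbb Z$. We use two classical facts.

**(a) The Dehn filling formula.** Let $M'$ be a hyperbolic filling of some cusps of $M$. Join the holonomy of $M$ to that of $M'$ by a piecewise smooth path of representations that are parabolic on the other cusps. Let $u_j,v_j$ be continuous logarithmic holonomies of the filling curves and of dual curves. Assume that they start at $0$, with $\operatorname{Im}(v_j/u_j)>0$ near the start, and that $u_j=2\pi i$ at the end. Then
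$$\operatorname{Vol}_{\mathbb C}(M')=\operatorname{Vol}_{\mathbb C}(M)+\sum_j\Big(\frac1{4i}\int(v_j\,du_j-u_j\,dv_j)+\frac\pi2v_j^{\rm end}\Big).$$
This is the Neumann–Zagier–Yoshida formula [NZ, Y]. It holds along arbitrary paths by the variation formula for the Chern–Simons invariant [KK; Mar, §2.4].

**(b) Known values.** The Borromean rings and the figure-eight knot have $\operatorname{CS}=0$. Regluing a thrice-punctured sphere with a half twist preserves volume and changes CS by $\pi^2/2$ [MR, MO]; see also [N]. In particular $\operatorname{Vol}(M)=2d\Omega_0=2F(0)$, and changing the parity of an encircled twist region changes $\operatorname{CS}(M)$ by $\pi^2/2$.

Take a sequence of links in the same family, with the same parities, whose critical points $z_0'$ tend to $0$ (Lemma 1). By Lemma 7 and Thurston's Dehn filling theorem, $\rho_{z_0'}$ is joined to the holonomy of $M$ by a short path, whose contribution to the integral in (a) tends to $0$.

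Continue this path along the segment from $z_0'$ to $z_0$. By Lemma 2 and (1), $\rho_z$ is defined on the whole segment. The sign condition in (a) holds: by (1), as $z\to0$, the ratio $\mu/Y$ has a limit in the lower half-plane, and so does $\kappa/X$ in case (A). Substituting (15) and letting $z_0'\to0$ gives
$$\operatorname{Vol}_{\mathbb C}(L(p,r))=\operatorname{Vol}_{\mathbb C}(M)+2i\int_0^{z_0}(X\,d\kappa-\kappa\,dX+Y\,d\mu-\mu\,dY)-2\pi i(X+Y)\big|_{z_0}.$$
In case (B), the terms in $X$ and $\kappa$ are omitted here and in the next display. By the definitions and (2),
$$dF=2i(X\,d\kappa-\mu\,dY),\qquad W(z_0)=\big[F-iX(\kappa+\pi)+iY(\mu-\pi)\big]_{z_0}.$$
Integrating by parts, we conclude that
$$\operatorname{Vol}_{\mathbb C}(L(p,r))=2W(z_0)+i\operatorname{CS}(M).\tag{16}$$

**Proof of the theorem.** In case (A), fact (b) gives $\operatorname{CS}(M)=(p+r)\pi^2/2$. So (16) is the exponent $\zeta$ of Proposition 6.

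In case (B), (16) and (b) show that $\zeta-\operatorname{Vol}_{\mathbb C}(L(2,r))$ is purely imaginary and independent of $r$ modulo $\pi^2i$. For the figure-eight knot $L(2,-2)$, formula (4) shows that $J_N>0$. Hence $\operatorname{Im}\zeta\equiv0\equiv\operatorname{CS}$ for this knot, and the difference vanishes for every $r$.

This also shows that $\operatorname{CS}(M)=\pi^2/4$ for even $r$ in case (B). So the Whitehead link of Proposition 6 has complex volume $2\Omega_0+\pi^2i/4$, which is its exponent.

Finally, the factor $i^{mN}$ allowed by $\doteq$ is absorbed by adding $m\pi^2i$ to $\zeta$. ∎
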